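\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{cor}[thm]{{\bf Corollary}}
\newtheorem{prop}[thm]{{\bf Proposition}}
\newtheorem{lemma}[thm]{{\bf Lemma}}

\theoremstyle{definition}
\newtheorem{define}[thm]{{\bf Definition}}
\newtheorem{note}[thm]{{\bf Note}}
\newtheorem{question}[thm]{{\bf Question}}

\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\SVC}{\mathsf{SVC}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\res}{\mathbin{\upharpoonright}}
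\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}

\title{Every model of ZF is a mantle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every countable transitive model of $\ZF$ is simultaneously the mantle, the symmetric mantle and the generic mantle of another model of $\ZF$. We also prove that every such model extends to a choiceless model with no proper symmetric ground, and that a model can have a proper symmetric ground without having a proper ground. These results carry the main theorems of Fuchs--Hamkins--Reitz and of Reitz from $\ZFC$ to $\ZF$, and answer three questions of Usuba.
\end{abstract}

\maketitle

\section{Introduction}
A model $W$ of $\ZF$ is a \emph{ground} of a model $M$ if $M$ arises from $W$ by set forcing, and a \emph{symmetric ground} if $M$ arises from $W$ by a set-sized symmetric extension. Set-theoretic geology asks what remains of a universe when such extensions are undone. The \emph{mantle} of $M$ consists of the sets lying in every ground of $M$, the \emph{symmetric mantle} of those lying in every symmetric ground, and the \emph{generic mantle} of those lying in every ground of every generic extension.

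With the Axiom of Choice, the possible answers are known. Reitz \cite{R} showed that every model of $\ZFC$ has a class forcing extension with no proper $\ZFC$-ground. Fuchs--Hamkins--Reitz \cite{FHR} showed that every model of $\ZFC$ is the mantle and the generic mantle of one of its class forcing extensions. Conversely, Usuba \cite{U1} proved that the mantle of a model of $\ZFC$ satisfies $\ZFC$.

Usuba \cite{U2,U3} then began the study of geology in $\ZF$. Suppose that $\AC$ can be forced, which is Blass's principle $\SVC$ \cite{B}. Usuba showed that the universe then has a symmetric ground satisfying $\AC$, and that the symmetric mantle and the generic mantle are one and the same model of $\ZFC$ \cite[Propositions 5.4 and 7.4]{U3}. Under $\SVC$, therefore, every failure of choice disappears when one digs deep enough. He asked whether a choiceless universe can have no proper symmetric ground at all \cite[Question 8.6]{U3}.

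We show that, in general, every failure of choice can survive at the bottom.

\begin{thm}\label{main1}
Every countable transitive model $V$ of $\ZF$ has a class symmetric extension $N\models\ZF$ such that:
\begin{enumerate}
\item $V$ is contained in every ground of every generic extension of $N$.
\item $V$ is the intersection of two grounds of $N$, both definable in $N$ with parameters.
\item $V$ is definable without parameters in $N$ and in all its generic extensions.
\end{enumerate}
Hence $V$ is the mantle, the symmetric mantle and the generic mantle of $N$.
\end{thm}

The grounds in (1) need not be definable. So it makes no difference to the conclusion whether one intersects all grounds or only the definable ones. Nothing is assumed about $V$. For instance, Gitik's model \cite{Gi}, in which all uncountable cardinals are singular, is a generic mantle.

The second theorem answers Usuba's question, over an arbitrary model.

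\begin{thm}\label{main2}
Every countable transitive model $V$ of $\ZF$ has a class symmetric extension $N\models\ZF+\neg\SVC$ which is contained in every ground of every one of its generic extensions. In particular, $N$ fails $\AC$ and has no proper symmetric ground.
\end{thm}

If $V$ satisfies $\SVC$, then in both theorems $N$ can be made to agree with $V$ up to any prescribed rank. It follows, for example, that if $\AD$ is consistent, then it is consistent with the absence of proper symmetric grounds.

A short separate argument answers Questions 8.5 and 8.7 of \cite{U3}.

\begin{thm}\label{main3}
There is a symmetric extension $N\neq L$ of $L$ which has no proper ground. Its mantle is $N$, while its symmetric mantle is $L$.
\end{thm}

The proofs in \cite{FHR,R} code sets of ordinals into the continuum function. That method is not available here. A choiceless model is not determined by its sets of ordinals (Monro \cite{Mo}), and it may have no uncountable regular cardinal. We introduce a different invariant, called a \emph{frame}. A frame is a well-founded forest which describes how the sets of a given rank depend on one another. It is a theorem of $\ZF$ that any two frames at the same rank are isomorphic modulo finite sets (Section 3). In Sections 4 and 5 we build a model with frames which code prescribed sets, and each set forcing preserves all sufficiently high frames. The coded sets then belong to every ground (Section 6).

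The skeleton of our construction comes from earlier work. Adding generic subsets of the previous level of a tower is due to Monro \cite{Mo}. A tower through all the ordinals appears in the Bristol model \cite{K}. The idea of passing limit levels over an arbitrary model by means of a generic tree is due to Hayut--Shani \cite{HS}, who also prove a form of our Lemma \ref{indisc} for their tower. What we add is the coding and the means of reading it in an unknown ground.

\section{Preliminaries}
Our base theory is $\ZF$. A \emph{model} is a countable transitive model of $\ZF$, and models under comparison have the same ordinals. Generic extensions are set-generic. For a model $M$, we write $M_\alpha$ for the set of its elements of rank less than $\alpha$. We write $L(X)$ for the least model having $X$ as an element, and similarly $L(X,Y)$. See Jech \cite{J} for forcing and symmetric extensions.

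By \cite[Proposition 4.4]{U3}, which builds on Grigorieff \cite{G}, a model $W\subseteq M$ is a symmetric ground of $M$ exactly when it is a ground of some generic extension of $M$. So the generic mantle is contained in the symmetric mantle, which is contained in the mantle.

The first lemma below goes back to Solovay. The second is the usual argument that forcing-invariant definitions define elements of the generic mantle (compare \cite{FHR}).

\begin{lemma}\label{solovay}
Let $W\subseteq M$ be models, and let $H$ be generic over $M$ for a poset in $W$. Then $W[H]\cap M=W$.
\end{lemma}
\begin{proof}
A counterexample $x=\dot x^H$ of least rank is a subset of some $W_\theta$. Take $p\in H$ forcing $\dot x=\check x$ over $M$. Since forcing for atomic formulas is absolute, $x=\{y\in W_\theta\mid p\Vdash\check y\in\dot x\}\in W$.
\end{proof}

\begin{lemma}\label{invariant}
Let $W$ be a ground of $M$ via a poset $\bbQ$, and let $\la$ be an ordinal. Suppose $X\in M$ is the unique solution of a formula $\varphi(\cdot,\la)$ in every $\bbQ$-generic extension of $M$. Then $X\in W$.
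\end{lemma}
\begin{proof}
Write $M=W[G]$ and $X=\dot X^G$. Some $p\in G$ forces over $W$ that the value of $\dot X$ is the unique solution in every further $\bbQ$-generic extension. Let $H\ni p$ be $\bbQ$-generic over $M$. Both $X$ and $\dot X^H$ are the unique solution in $W[G][H]=W[H][G]$. Hence $X\in W[H]\cap M=W$.
\end{proof}

\section{Frames}
In this section we work inside a model $M$. Fix a limit ordinal $\la$ and let $D=M_{\la+1}$.

\begin{define}
A set $\Gamma$ is \emph{narrow} if there is no surjection from $(\la\times\calP(\Gamma))^{<\om}$ onto $M_\la$. An \emph{operation} is a partial function from $M_\la\times\Gamma\times D^{<\om}$ to $D$, where $\Gamma$ is narrow.
\end{define}

A \emph{forest} is a partial order in which the predecessors of each element form a finite chain and every non-empty subset has a maximal element. The immediate successors of $u$ are its \emph{children}. Define by recursion
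\[
\val(u)=\{\val(w)\mid w\text{ is a child of }u\}.
\]

\begin{define}
A \emph{frame at $\la$} consists of a forest $Q\subseteq D$ and a function $\sigma$ assigning a finite downward closed subset of $Q$ to each element of $D$, subject to the following conditions. For $\bar x\in D^{<\om}$ we write $\sigma(\bar x)=\bigcup_i\sigma(x_i)$.
\begin{enumerate}[(F1)]
\item $\sigma(u)=\{w\in Q\mid w\le u\}$ for every $u\in Q$.
\item For every operation $f$ there is a finite $F\subseteq Q$ such that $\sigma(f(m,c,\bar x))\subseteq\sigma(\bar x)\cup F$ whenever $f(m,c,\bar x)$ is defined.
\item There is an operation $f$ such that, whenever $\sigma(y)\subseteq\sigma(\bar x)$, we have $y=f(m,c,\bar x)$ for some $m$ and $c$.
\end{enumerate}
The \emph{content} of the frame is the set of all $x$ such that $x=\val(u)$ for infinitely many $u\in Q$.
\end{define}

\begin{prop}\label{unique}
Let $\seq{Q,\sigma}$ and $\seq{Q',\sigma'}$ be frames at $\la$. There are finite downward closed sets $Z\subseteq Q$ and $Z'\subseteq Q'$ such that $Q\setminus Z$ and $Q'\setminus Z'$ are order isomorphic. Consequently the two frames have the same content.
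\end{prop}
\begin{proof}
Apply (F2) for $\sigma$ to the operation given by (F3) for $\sigma'$. We obtain a finite $F\subseteq Q$ such that
\[
\sigma'(y)\subseteq\sigma'(\bar x)\ \Longrightarrow\ \sigma(y)\subseteq\sigma(\bar x)\cup F.
\]
Obtain $F'\subseteq Q'$ in the same way with the roles exchanged. Let $\bar z\in D^{<\om}$ list $F\cup F'$, and put $Z=\sigma(\bar z)$ and $Z'=\sigma'(\bar z)$. By (F1), $F\subseteq Z$ and $F'\subseteq Z'$. Applying the two implications to $\bar x^\frown\bar z$, we have for all $\bar x,\bar y$
\[
\sigma(\bar y)\cup Z\subseteq\sigma(\bar x)\cup Z\iff
\sigma'(\bar y)\cup Z'\subseteq\sigma'(\bar x)\cup Z'.
\]
By (F1), the sets $\sigma(\bar x)\cup Z$ are exactly the finite downward closed subsets of $Q$ containing $Z$. So the lattice of these sets is isomorphic to the corresponding lattice for $Q'$ and $Z'$. The join-irreducible elements of the first lattice are the sets $\sigma(u)\cup Z$ with $u\in Q\setminus Z$, and they are ordered as $Q\setminus Z$ is. The same holds for the second lattice, which gives the isomorphism.

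The sets $Q\setminus Z$ and $Q'\setminus Z'$ are upward closed, so the isomorphism preserves $\val$. They are cofinite, so the contents agree.
\end{proof}

\begin{define}
If there is a frame at $\la$, let $K_\la$ be its content. Let $\Phi(x)$ be the formula ``for all sufficiently large $\la$ with $\om^\la=\la$ (ordinal exponentiation), $K_\la$ exists and $x\in L(K_\la)$''.
\end{define}

\section{Towers}
Fix a model $V$ and an atomless poset $R\in V$ with a largest element. We construct a class symmetric extension $N$ of $V$. The construction has a \emph{transparent} and an \emph{opaque} variant, which differ in one clause. Everything in this section and the next applies to both.

A \emph{node} is a pair $t=\seq{\beta,k}\in\ON\times\om$, and $\ell(t)=\beta$ is its \emph{level}. Nodes of level $0$ are \emph{roots}. A \emph{term} is either a symbol $v^*$ with $v\in V$, or a symbol $[t,i]$ with $t$ a node and $i\le3$. The term $v^*$ is \emph{below $\mu$} if $v\in V_\mu$, and $[t,i]$ is \emph{below $\mu$} if $\ell(t)<\mu$. The term $[t,0]$ will denote a set representing $t$, and $[t,1],[t,2],[t,3]$ will denote its three elements.

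\begin{define}
A \emph{diagram} $p\in V$ consists of a set $\dom p$ of nodes and the following data.
\begin{enumerate}[(D1)]
\item For $t\in\dom p$ and $\beta\le\ell(t)$, a \emph{restriction} $t|\beta\in\dom p$ of level $\beta$, with $t|\ell(t)=t$ and $(t|\beta)|\alpha=t|\alpha$. A node of limit level is determined by its proper restrictions. There are finitely many nodes, called \emph{generators}, whose restrictions exhaust $\dom p$. A node is said to be \emph{above} its restrictions.
\item Finitely many \emph{edges} $s\mathrel{E}t$, each with $\ell(t)=\ell(s)+1$.
\item A condition $r_p(t)\in R$ for each root $t\in\dom p$.
\item Finitely many \emph{marked} nodes. A marked node $u$ has limit level and is not a proper restriction of any node. It carries a \emph{tag} $\tau(u)$, which is a term below $\ell(u)$. If $\tau(u)=[t,i]$, then $t\in\dom p$, and $t$ is the \emph{tag node} of $u$. A marked node may have one \emph{parent}, which is a marked node of the same level. The parent map has no cycles. Iterated parents are called \emph{ancestors}.
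\end{enumerate}
These data determine a relation $\lhd^+$ between terms, given by the following clauses for $s,t,u\in\dom p$.
\begin{enumerate}[(a)]
\item $v^*\lhd v_1^*$ if $v\in v_1$.
\item $[t,i]\lhd[t,0]$ and $i^*\lhd[t,i]$, for $i=1,2,3$.
\item $\seq{0,v}^*\lhd[u,1]$ if $\tau(u)=v^*$, and $\seq{1,i}^*\lhd[u,1]$ if $\tau(u)=[t,i]$.
\item $[s,0]\lhd[t,2]$ if $s$ is a proper restriction of $t$.
\item $[s,0]\lhd[t,3]$ if $s\mathrel{E}t$, or $s$ is the parent or the tag node of $t$.
\item $\seq{2,r}^*\lhd[t,1]$ if $t$ is a root and $r\ge r_p(t)$.
\end{enumerate}
The relation $\lhd^+$ always uses all six clauses. From now on $\lhd$ denotes $\lhd^+$ in the transparent variant, and the relation given by (a)--(e) in the opaque variant. The last requirement on a diagram is:
\begin{enumerate}
\item[(D5)] If $u$ is the parent of $w$, then $\tau(w)\lhd\tau(u)$. If moreover $\tau(u)=[t,1]$ for a root $t$, then $w$ is above $t$.
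\end{enumerate}
\end{define}

A set $S\subseteq\dom p$ is \emph{closed} if it consists of the restrictions of finitely many nodes and contains the parents and tag nodes of its members. The induced structure $p\res S$ is then a diagram. Finite unions of closed sets are closed. If $S$ is closed, so is the set $S_{\le\alpha}$ of its nodes of level at most $\alpha$. We write $p_{\le\alpha}$ for the corresponding part of $p$.

Let $q\le p$ if $\dom p$ is closed in $q$ and $q\res\dom p$ agrees with $p$, except that we only require $r_q(t)\le r_p(t)$ at the roots. In particular, an extension adds no edges or marks among the old nodes. Let $\bbP$ be the class of diagrams, and $\bbP_\alpha$ the set of those whose levels are at most $\alpha$.

A set of nodes in $V$ is \emph{thin} if, for some $n<\om$, it has at most $n$ nodes on each level. A \emph{permutation} is a level-preserving permutation, in $V$, of some $\alpha\times\om$, extended by the identity. Permutations act on $\bbP$ and on names. Every level-preserving injection in $V$ defined on a thin set extends to a permutation: on each level, match the remaining nodes in increasing order. Similarly, given thin sets $S,X,Y$, some permutation fixes $S$ pointwise and moves $X\setminus S$ off $Y$. No choice is needed for this.

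\begin{lemma}\label{amalg}
Let $p$ and $q$ be diagrams.
\begin{enumerate}
\item If $S$ is closed in $p$ and contains all proper restrictions of a node $t\in\dom p$ of limit level, then $t\in S$.
\item Suppose $S=\dom p\cap\dom q$ is closed in both diagrams and $q\res S\le p\res S$. Then the union $p\cup q$, with the root conditions of $q$ on $S$, is a diagram extending both.
\item Every thin set is contained in the domain of some extension of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). One of the finitely many generators of $S$ is above cofinally many restrictions of $t$. Its restriction to level $\ell(t)$ is $t$.

(2). The only requirement which is not immediate is that nodes of limit level are determined by their proper restrictions. If $s\in\dom p$ and $t\in\dom q$ have the same proper restrictions, these lie in $S$. By (1) both nodes lie in $S$, so $s=t$.

(3). Add finitely many disjoint new branches, without edges or marks, through the missing nodes.
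\end{proof}

By (2), each $\bbP_\alpha$ is a complete subposet of $\bbP$, with projection $p\mapsto p_{\le\alpha}$. Fix a filter $G\subseteq\bbP$ meeting all dense classes definable over $V$. A set $X$ of nodes \emph{supports} a name if every permutation fixing $X$ pointwise fixes the name. If $X$ supports a $\bbP_\alpha$-name, so does $X_{\le\alpha}$. Let $\HS$ be the class of names which hereditarily have thin supports, and let
\[
N=\{\dot x^G\mid\dot x\in\HS\}.
\]
This is an increasing union of symmetric extensions of $V$, one for each $\bbP_\alpha$. By (3), every name in $\HS$ is supported by the domain of a member of $G$.

The union of $G$ is a structure on the class of all nodes. For a root $t$, let $c(t)$ be the filter generated by $\{r_p(t)\mid p\in G,\ t\in\dom p\}$. Any finitely many of these filters are mutually $R$-generic over $V$. We also write $\lhd^+$ and $\lhd$ for the unions of these relations over $G$. They are set-like and well-founded, as one sees by comparing levels and then numbers of ancestors. Define
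\[
\pi(\tau)=\{\pi(\rho)\mid\rho\lhd^+\tau\},\qquad a_t=\pi([t,0]),\qquad A=\{a_t\mid t\text{ is a node}\}.
\]
Note that $\pi(v^*)=v$. The sets $A_\alpha$, $A_{<\alpha}$ and $A_{\le\alpha}$ are defined by restricting the level of $t$.

\begin{lemma}\label{read}
The map $t\mapsto a_t$ is injective, and $a_t\notin V$. Each $A_{\le\alpha}$ belongs to $N$. The structure induced on $A_{\le\alpha}$, including the filters $c(t)$, is definable from the set $A_{\le\alpha}$ in an absolute way.
\end{lemma}
\begin{proof}
Ordered pairs and the sets $a_s$ are non-empty sets of non-empty sets, so they are not natural numbers. Hence, for $i=1,2,3$, the set $\pi([t,i])$ is the unique element of $a_t$ containing $i$. Thus $a_t$ determines $\{a_{t|\beta}\mid\beta<\ell(t)\}$, and $\ell(t)$ is the order type of this set under rank.

Injectivity follows by induction on the level. Distinct roots have distinct filters. Distinct nodes of a successor level have distinct sets of $E$-predecessors, by density. Distinct nodes of a limit level have distinct sets of proper restrictions. Clauses (c)--(f) now recover the whole structure; the parent and the tag node are distinguished by their levels. Since $a_t$ determines $c(t|0)$, it is not in $V$.

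The definition of $\pi$ yields $\bbP_{\ell(t)}$-names for the sets $\pi([t,i])$. To define them recursively, first define for each $n$ a name using only diagrams in which $t$ has exactly $n$ ancestors, and then take the union over $n$. A permutation $g$ sends each of these names for $[t,i]$ to the corresponding name for $[gt,i]$. So they are in $\HS$, with support $\{t\}$, and the resulting name for $A_{\le\alpha}$ has empty support.
\end{proof}

We write $\Vdash$ for the symmetric forcing relation for the structure $\seq{N,\in,V,A}$. For the formulas $\dot x\in\dot y$ and $\dot x=\dot y$ it is computed in a sufficiently large $\bbP_\alpha$. Hence the usual proofs of definability, the truth lemma and the symmetry lemma apply. See \cite{HPS} for class symmetric systems in general.

\begin{lemma}\label{homog}
If $p\Vdash\varphi$ and a closed set $S\subseteq\dom p$ supports the names in $\varphi$, then $p\res S\Vdash\varphi$.
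\end{lemma}
\begin{proof}
Suppose $q\le p\res S$ forces $\neg\varphi$. Take a permutation $g$ fixing $S$ pointwise and moving $\dom q\setminus S$ off $\dom p$. Then $gq\Vdash\neg\varphi$, but $gq$ is compatible with $p$ by Lemma \ref{amalg}(2).
\end{proof}

Define $Y_\alpha=\{\dot x\in\HS\mid\dot x\subseteq Y_{<\alpha}\times\bbP_\alpha\}$, where $Y_{<\alpha}=\bigcup_{\beta<\alpha}Y_\beta$. These sets are invariant under permutations.

\begin{lemma}\label{rank}
The elements of $N$ of rank at most $\alpha$ are exactly the values of the names in $Y_\alpha$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. Values of names in $Y_\alpha$ have rank at most $\alpha$. Conversely, let $x=\dot x^G\in N$ have rank at most $\alpha$, and take $p\in G$ whose domain supports $\dot x$. Let $J$ be the set of $q\in\bbP_\alpha$ which extend $p_{\le\alpha}$ and have the same nodes of level $\alpha$ as $p$. Put
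\[
\dot z=\{\seq{\dot y,q}\in Y_{<\alpha}\times J\mid p\cup q\Vdash\dot y\in\dot x\}.
\]
This name is supported by $\dom p$, so it is in $Y_\alpha$.

If $q\in J\cap G$, the nodes in $\dom q\setminus\dom p$ have level less than $\alpha$, and those in $\dom p\setminus\dom q$ have level greater than $\alpha$. No edge can join them, so $p\cup q\in G$. Hence $\dot z^G\subseteq x$.

Now let $y\in x$. By induction $y=\dot y^G$ with $\dot y\in Y_\beta$ and $\beta<\alpha$. Take $p'\le p$ in $G$ which forces $\dot y\in\dot x$ and whose domain supports $\dot y$. Let $S=\dom p\cup(\dom p')_{\le\beta}$. By Lemma \ref{homog}, $p'\res S\Vdash\dot y\in\dot x$. Moreover $p'\res S=p\cup q$, where $q=(p'\res S)_{\le\alpha}\in J\cap G$. Hence $y\in\dot z^G$.
\end{proof}

\begin{prop}
The structure $\seq{N,\in,V,A}$ satisfies $\ZF$, with the schemes extended to its language.
\end{prop}
\begin{proof}
As an increasing union of models, $N$ satisfies Extensionality, Foundation, Pairing, Union and Infinity. By Lemma \ref{rank}, $N_\alpha$ is the value of the name $Y_{<\alpha}\times\{\emptyset\}\in\HS$, so $N_\alpha\in N$. Power Set will therefore follow from Separation.

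Let $\dot x$ and the parameters of a formula $\varphi$ be $\bbP_\alpha$-names in $\HS$. By Lemma \ref{homog}, any true statement about $\bbP_\alpha$-names in $\HS$ is forced by a member of $G\cap\bbP_\alpha$. Hence
\[
\{\seq{\dot y,q}\in\dom\dot x\times\bbP_\alpha\mid q\Vdash\dot y\in\dot x\wedge\varphi(\dot y)\}
\]
is a name in $\HS$ witnessing Separation. For Collection, assign to each $\seq{\dot y,q}\in\dom\dot x\times\bbP_\alpha$ the least $\beta$, if any, such that $q$ forces ``$\varphi(\dot y,z)$ holds for some $z$ of rank less than $\check\beta$''. By Replacement in $V$ these ordinals have a bound $\theta$. Then $N_\theta$ contains a witness for each $y\in\dot x^G$ which has one.
\end{proof}

An \emph{embedding} of a diagram $p$ is a map $h\colon\dom p\to A$ of the form $h(t)=a_{g(t)}$, where $g$ is a permutation with $gp\in G$. Equivalently, $h$ is an injection which preserves levels, restrictions and tags, which preserves the presence and absence of edges, marks and parents, and which sends each root $t$ to a root whose filter contains $r_p(t)$. Indeed, such an injection is determined by its values on the generators. These values come from a single member of $G$, so the induced map on nodes lies in $V$ and extends to a suitable permutation. By the second description, the set of embeddings of $p\in\bbP_\alpha$ is absolutely definable from $p$ and $A_{\le\alpha}$.

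\begin{lemma}\label{repr}
\begin{enumerate}
\item $N=\bigcup_{\alpha}L(V_\alpha,A_{\le\alpha})$.
\item Every $x\in N$ of rank at most $\alpha$ is definable in $\seq{N,\in,V,A}$ from an element of $V$ and finitely many elements of $A_{\le\alpha}$.
\item If $\om^\la=\la>\rank(R)$, then $A_{<\la}\subseteq N_\la$, and $N$ contains a surjection from $V_\la\times(A_{<\la})^{<\om}$ onto $N_\la$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\dot x\in Y_\alpha$ is supported by $\dom p$, where $p\in\bbP_\alpha$. For an embedding $h$ of $p$, given by a permutation $g$, put $\dot x[h]=(g\dot x)^G$. This does not depend on $g$. We claim that $\dot x[h]$ is the set of all $\dot y[h']$ such that, for some $q_0$ and some $q\in\bbP_\alpha$,
\begin{itemize}
\item $\seq{\dot y,q_0}\in\dot x$, $q\le p,q_0$, and $\dom q$ supports $\dot y$;
\item $h'$ is an embedding of $q$ extending $h$.
\end{itemize}
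An element of $(g\dot x)^G$ has the form $(g\dot y)^G$ with $\seq{\dot y,q_0}\in\dot x$ and $gq_0\in G$. Choose $q$ so that $gq\in G\cap\bbP_\alpha$ extends $gp$ and $gq_0$ and its domain supports $g\dot y$, and let $h'$ be given by $g$. Conversely, if $h'$ is given by $g'$, then $g'\dot x=g\dot x$ and $g'q_0\in G$, so $\dot y[h']\in\dot x[h]$. This proves the claim.

So $\dot x[h]$ is computed by an absolute recursion from $h$, $A_{\le\alpha}$ and a set in $V$. By Lemma \ref{rank}, every $x\in N$ of rank at most $\alpha$ has this form, with $g$ the identity. As $h$ is determined by finitely many values, (1) and (2) follow.

An induction shows that $Y_\alpha$, $\bbP_\alpha$ and $A_{\le\alpha}$ have rank at most $\rank(R)+\om\cdot(\alpha+2)$. In (3) this is less than $\la$ for $\alpha<\la$. The surjection sends $\seq{\dot x,p}$ and the values of $h$ on the generators of $p$ to $\dot x[h]$.
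\end{proof}

\begin{lemma}\label{subsets}
If $x\in N$ and $x\subseteq V$, then $x\in V[\seq{c(t)\mid t\in b}]$ for some finite set $b$ of roots.
\end{lemma}
\begin{proof}
Let $x=\dot x^G$, and take $p\in G$ whose domain supports $\dot x$. By Lemma \ref{homog}, $v\in x$ if and only if some $q\in G$ with $\dom q=\dom p$ forces $\check v\in\dot x$. These $q$ are the diagrams obtained from $p$ by replacing each $r_p(t)$ by an element of $c(t)$.
\end{proof}

\begin{lemma}\label{tags}
Let $\mu>\rank(R)$ be a limit ordinal.
\begin{enumerate}
\item Every term below $\mu$ is the tag of infinitely many nodes of level $\mu$.
\item Let $u$ be a marked node of level $\mu$, let $\rho\lhd\tau(u)$, and let $s$ be a node of level $1$. If $\tau(u)=[t,1]$ for a root $t$, assume that $s$ is above $t$. Then $u$ is the parent of a node above $s$ with tag $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both follow by density. Add to a diagram a new branch ending in a marked node of level $\mu$. In (2), the term $\rho$ is below $\mu$; work below a member of $G$ which contains $u$ and $s$ and witnesses $\rho\lhd\tau(u)$, and start the branch at $s$.
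\end{proof}

\section{Frames in generic extensions of a tower}
From now on we identify $t$ with $a_t$. Let $M=N[H]$, where $H$ is generic over $N$ for a poset $\bbQ\in N_\gamma$. We also allow $M=N$, in which case we take $\gamma=0$. The structure $\calM=\seq{M,\in,V,N,A,H}$ satisfies $\ZF$ in its language (see \cite[Section 2]{U3}). Fix an ordinal $\la$ with
\[
\om^\la=\la>\max(\gamma,\rank(R)).
\]
We shall show that the nodes of level $\la$ form a frame in $M$.

A \emph{piece} is a closed subset of a member of $G$, or equivalently the range of an embedding. Every finite set of nodes is contained in a piece, and finite unions of pieces are pieces. A set is \emph{$S$-definable} if it is definable in $\calM$ from an element of $V$ and finitely many nodes of the piece $S$. By reflection, there is a function $e$ definable in $\calM$ such that the $S$-definable sets are exactly the values $e(v,\bar a)$ with $v\in V$ and $\bar a\in S^{<\om}$.

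Every element of $M_\la$ has a $\bbQ$-name in $N_\la$. So Lemma \ref{repr} gives:

\begin{lemma}\label{reprM}
Every element of $M$ is $S$-definable for some piece $S$, and for elements of $M_\la$ we can take $S\subseteq A_{<\la}$. In $M$ there is a surjection from $V_\la\times(A_{<\la})^{<\om}$ onto $M_\la$.
\end{lemma}

An \emph{isomorphism} of pieces is a bijection which fixes the roots and preserves levels, restrictions, edges, marks, parents and tags in both directions. It is \emph{over $C$} if it fixes $C$ pointwise. Since edges only join adjacent levels, we have:
\begin{enumerate}
\item[$(*)$] If $j\colon S\to S'$ is an isomorphism over $S_{\le\alpha}$ and $B\subseteq A_{<\alpha}$ is a piece, then $j\cup\mathrm{id}_B$ is an isomorphism from $S\cup B$ to $S'\cup B$.
\end{enumerate}

\begin{lemma}\label{indisc}
Let $j\colon S\to S'$ be an isomorphism over $S_{\le\gamma}$. For every formula $\varphi$, $v\in V$ and $\bar a\in S^{<\om}$, we have $\calM\models\varphi(v,\bar a)\leftrightarrow\varphi(v,j\bar a)$.
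\end{lemma}
\begin{proof}
First consider a statement $\varphi(v,\bar a)$ true in $\seq{N,\in,V,A}$. By Lemma \ref{homog}, it is forced by some $p\in G$ with domain $S$. The map $j$ is an embedding of $p$, so it is given by a permutation $g$ with $gp\in G$. This condition forces $\varphi(v,j\bar a)$.

A statement $\varphi(v,\bar a)$ true in $\calM$ is forced over $N$ by some $k\in H$. Both $k$ and $\bbQ$ are definable in $\seq{N,\in,V,A}$ from elements of $V$ and of a piece $B\subseteq A_{<\gamma}$. Apply the first paragraph to $j\cup\mathrm{id}_B$. It follows that $k$ also forces $\varphi(v,j\bar a)$.
\end{proof}

Two pieces $S,T$ are \emph{free over} a piece $C$ if $S\cap T=C$ and no edge joins $S\setminus C$ and $T\setminus C$.

\begin{lemma}\label{copy}
Let $C,S,T$ be pieces with $S_{\le0}\subseteq C\subseteq S\cap T$.
\begin{enumerate}
\item There is an isomorphism $j\colon S\to S'$ over $C$ such that $S'$ and $T$ are free over $C$.
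\item Given $s\in T\setminus C$ and $t\in S\setminus C$ with $\ell(t)=\ell(s)+1$, we can instead arrange that $S'\cap T=C$ and that $s\mathrel{E}j(t)$ is the only edge joining $S'\setminus C$ and $T\setminus C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $p_0\in G$ whose domain contains $S\cup T$, and let $p\le p_0$. Take a permutation $g$ fixing $C$ pointwise and moving $S\setminus C$ off $\dom p$. By Lemma \ref{amalg}(2), $p\cup g(p\res S)$ extends $p$. It still does so after we add the edge $s\mathrel{E}g(t)$. By density, $G$ contains conditions of both forms, and we take $j=g\res S$.
\end{proof}

\begin{lemma}\label{dcl}
Let $S$ be a piece.
\begin{enumerate}
\item Every $S$-definable node of level greater than $\gamma$ belongs to $S$.
\item Let $C$ be a piece with $S_{\le0}\subseteq C\subseteq S$, and let $x=e(v,\bar a)$ with $\bar a\in S^{<\om}$. If $e(v,j\bar a)=x$ for every isomorphism $j$ over $C$ with domain $S$, then $x$ is $C$-definable.
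\item An $S$-definable subset of $M_\la$ is $S_{\le\la}$-definable. An $S$-definable subset of any $V_\theta$ is $S_{\le\gamma}$-definable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Suppose $t\notin S$ and $\ell(t)>\gamma$. Take a piece $T\supseteq S\cup\{t\}$. By Lemma \ref{copy}, some isomorphism with domain $T$ over $S\cup T_{\le\gamma}$ moves $t$. By Lemma \ref{indisc}, $t$ is not $S$-definable.

(2). Let $S$ be the range of an embedding $h$ of $p$. The maps $j\circ h$ are exactly the embeddings of $p$ which agree with $h$ on the preimages of the generators of $C$. So the set of all the tuples $j\bar a$ is $C$-definable, and hence so is $x$.

(3). Let $\seq{Y,\alpha}$ be $\seq{M_\la,\la}$ or $\seq{V_\theta,\gamma}$. In both cases each $y\in Y$ is $B$-definable for some piece $B\subseteq A_{<\alpha}$, possibly empty. Let $x=e(v,\bar a)\subseteq Y$, and let $j$ be an isomorphism over $S_{\le\alpha}$ with domain $S$. By Lemma \ref{indisc} and $(*)$, $e(v,j\bar a)$ is a subset of $Y$ containing the same elements of $Y$ as $x$. Now apply (2).
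\end{proof}

Let $Q=A_\la$, ordered by $w<u$ when $w$ is an ancestor of $u$. This is a forest, by (D5) and the well-foundedness of $\lhd$. We regard $Q$ as a subset of $D=M_{\la+1}$ by identifying $u$ with $\{u|\beta\mid\beta<\la\}$. For every piece $S$, the set $S\cap Q$ is finite and downward closed. The next proof is the usual free amalgamation argument for least supports.

\begin{lemma}\label{least}
For each $x\in D$ there is a least set $\sigma(x)$ among the sets $S\cap Q$ such that $x$ is $S$-definable.
\end{lemma}
\begin{proof}
It suffices to show that these finite sets are closed under intersection. Suppose $x=e(v_1,\bar a_1)=e(v_2,\bar a_2)$, with $\bar a_i$ from $S_i$, and let $F_i=S_i\cap Q$. By Lemma \ref{dcl}(3) we may assume $S_i\subseteq A_{\le\la}$.

Choose $\beta$ with $\gamma\le\beta<\la$ such that the elements of $F_1\cup F_2$ have distinct restrictions to level $\beta$. Take it also above the levels of all edges and tag nodes in $S_1\cup S_2$, and of all generators of $S_1$ or $S_2$ outside $Q$. Only finitely many levels are involved. Put $B=(S_1\cup S_2)_{\le\beta}$, and replace $S_i$ by $S_i\cup B$. Now $S_i$ consists of $B$ and the restrictions of the elements of $F_i$. Hence $C=S_1\cap S_2$ is a piece, $C\cap Q=F_1\cap F_2$, and $S_1,S_2$ are free over $C$.

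Let $j\colon S_1\to S_1'$ be any isomorphism over $C$. By Lemma \ref{copy}, there is an isomorphism $k\colon S_2\to S_2'$ over $C$ such that $S_2'$ and $S_1\cup S_1'$ are free over $C$. Both $\mathrm{id}_{S_1}\cup k$ and $j\cup k$ are isomorphisms with domain $S_1\cup S_2$. Lemma \ref{indisc} gives
\[
e(v_1,\bar a_1)=e(v_2,k\bar a_2)=e(v_1,j\bar a_1).
\]
So $x$ is $C$-definable by Lemma \ref{dcl}(2).
\end{proof}

The following lemma separates the tower from anything that was already present in $V$.

\begin{lemma}\label{narrow}
The following hold in $M$.
\begin{enumerate}
\item Every $V_\theta$ is narrow.
\item If $\Gamma$ is narrow and $k$ maps $\Gamma$ to finite subsets of $Q$, then $\bigcup_{c\in\Gamma}k(c)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Suppose an $S$-definable function maps $(\la\times\calP(V_\theta))^{<\om}$ onto $M_\la$. By Lemma \ref{dcl}(3), every node of level $\gamma+1$ is then $(S\cup B)$-definable for some piece $B\subseteq A_{\le\gamma}$. By Lemma \ref{dcl}(1) it belongs to $S$. But $S$ has only finitely many nodes of this level.

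(2). Let $k$ be $S$-definable. We show that $k(c)\subseteq S$ for all $c$. Suppose $u\in k(c)\setminus S$. Choose a proper restriction $t$ of $u$ such that no other element of $k(c)$ is above $t$. By adding to $S$ a piece contained in $A_{<\la}$, we may assume $t\in S$. Let
\[
X=\{w\mid\text{for some }c'\in\Gamma,\ w\text{ is the only element of }k(c')\text{ above }t\}.
\]
Then $X$ is $S$-definable and $u\in X\setminus S$. Also $X$ is an image of a subset of $\Gamma$, so $\calP(X)$ is an image of $\calP(\Gamma)$.

Take a piece $T\supseteq S\cup\{u\}$. By Lemma \ref{amalg}(1), there is $\beta$ with $\gamma\le\beta<\la$ and $u|\beta\notin S$. Let $C=S\cup T_{\le\beta}$, and let $I$ be the set of nodes $s\notin C$ with $\beta\le\ell(s)<\la$. We claim that
\[
s\mapsto\bigl\langle\ell(s),\ \{w\in X\mid s\mathrel{E}w|(\ell(s)+1)\}\bigr\rangle
\]
is injective on $I$. Let $s,s'\in I$ be distinct nodes of level $\xi$, and take a piece $U\supseteq C\cup\{s,s'\}$. We have $u|(\xi+1)\in T\setminus C$. By Lemma \ref{copy}(2), there is an isomorphism $j\colon T\to T'$ over $C$ such that $s\mathrel{E}j(u)|(\xi+1)$ is the only edge joining $T'\setminus C$ and $U\setminus C$. By Lemma \ref{indisc}, $j(u)\in X$. This element distinguishes $s$ from $s'$, which proves the claim.

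Thus $\la\times\calP(\Gamma)$ maps onto $I$. Since $\la$ is a limit of limit ordinals, Lemma \ref{tags}(1) shows that every term below $\la$ is the tag of an element of $I$. So $I$ maps onto both $V_\la$ and $A_{<\la}$. By Lemma \ref{reprM}, $(\la\times\calP(\Gamma))^{<\om}$ maps onto $M_\la$. This contradicts the narrowness of $\Gamma$.
\end{proof}

Define $\bar\pi(\tau)=\{\bar\pi(\rho)\mid\rho\lhd\tau\}$. Then $\bar\pi(v^*)=v$, and $\bar\pi=\pi$ in the transparent variant.

\begin{thm}\label{frame}
In $M$, the pair $\seq{Q,\sigma}$ is a frame at $\la$, and
\[
K_\la=\{\bar\pi(\tau)\mid\tau\text{ is a term below }\la\}.
\]
\end{thm}
\begin{proof}
The function $\sigma$ is definable in $\calM$, so it belongs to $M$.

(F1). Let $u\in Q$. By Lemma \ref{dcl}(1), $\sigma(u)$ contains $u$, and hence its ancestors. Conversely, take a piece $T\ni u$, and take $\beta<\la$ above the levels of the tag nodes of $u$ and its ancestors. Then $T_{\le\beta}$, together with all restrictions of $u$ and its ancestors, is a piece containing no other element of $Q$.

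(F2). Let $f$ be an operation with narrow set $\Gamma$. For $c\in\Gamma$, let $k(c)$ be the union of the sets $\sigma(f(m,c,\bar x))\setminus\sigma(\bar x)$ over all $m$ and $\bar x$. Take a piece $T$ such that $f$ and $c$ are $T$-definable. Every $m\in M_\la$ is definable from a piece disjoint from $Q$, and $\bar x$ is definable from a piece meeting $Q$ in $\sigma(\bar x)$. Therefore $k(c)\subseteq T\cap Q$, so $k(c)$ is finite. By Lemma \ref{narrow}(2), $F=\bigcup_c k(c)$ is finite, and it is as required.

(F3). By Lemma \ref{dcl}(3) and Collection, there is $\theta$ such that each $y\in D$ equals $e(v,\bar a)$ for some $v\in V_\theta$ and some tuple $\bar a$ from $A_{<\la}\cup\sigma(y)$. Given $\bar x$, a finite sequence $m$ of pairs $\seq{i,t}\in2\times A_{<\la}$ describes a tuple of nodes as follows: $\seq{0,t}$ stands for $t$, and $\seq{1,t}$ stands for the unique element of $\sigma(\bar x)$ above $t$, if there is one. When $m$ describes $\bar a$, put $f(m,v,\bar x)=e(v,\bar a)$ for $v\in V_\theta$, provided this value is in $D$. Then $f$ is an operation by Lemma \ref{narrow}(1). Every tuple from $A_{<\la}\cup\sigma(\bar x)$ has a description, so $f$ witnesses (F3).

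Finally, by (D5) and Lemma \ref{tags}(2), the tags of the children of a marked node $u\in Q$ are exactly the terms $\rho\lhd\tau(u)$. By induction, $\val(u)=\bar\pi(\tau(u))$. Unmarked nodes have value $\emptyset=\bar\pi(\emptyset^*)$. Lemma \ref{tags}(1) gives the content.
\end{proof}

\section{Mantles}
Let $K$ be the class defined by $\Phi$ in $N$.

\begin{prop}\label{lower}
The formula $\Phi$ defines $K$ in every generic extension of $N$. The class $K$ contains $V$, and it is contained in every ground of every generic extension of $N$.
\end{prop}
\begin{proof}
The set computed in Theorem \ref{frame} does not depend on $M$, and it contains $V_\la$. This gives the first two assertions.

Let $M$ be a generic extension of $N$, and let $W$ be a ground of $M$ via $\bbQ$. All $\bbQ$-generic extensions of $M$ are generic extensions of $N$ by one fixed two-step iteration. So for all sufficiently large $\la=\om^\la$, each of them computes the same $K_\la$ as $N$. By Lemma \ref{invariant}, $K_\la\in W$. Hence $K\subseteq W$.
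\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Use the transparent variant, with any $R$, for instance Cohen forcing. By Proposition \ref{lower}, the statement about grounds follows once we show $K=N$. Given $\alpha$, take $\theta>\alpha$ with $A_{\le\alpha}\subseteq N_\theta$. For all large $\la=\om^\la$,
\[
K_\la=V_\la\cup\{\pi([t,i])\mid\ell(t)<\la,\ i\le3\}.
\]
In particular $V_\theta\in K_\la$. The nodes of rank less than $\theta$ are exactly the elements of $K_\la\setminus V_\theta$ of rank less than $\theta$ which have no natural number as an element. So $V_\alpha$ and $A_{\le\alpha}$ belong to $L(K_\la)$. By Lemma \ref{repr}(1), $K=N$.

Let $M$ and $\gamma$ be as in Section 5. An $S$-definable well-ordering of $A_{\gamma+1}$ would make all elements of this infinite set $S$-definable, contrary to Lemma \ref{dcl}(1). So no generic extension of $N$ satisfies $\AC$.
\end{proof}

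For Theorem \ref{main1} we use the opaque variant, with $R=R_0\times R_0$ for an atomless poset $R_0\in V$ with a largest element. Each filter $c(t)$ is then a product $c^0(t)\times c^1(t)$.

For $i<2$, let $p^i$ be obtained from $p$ by keeping only the $i$th coordinate of each root condition. Since $\lhd$ does not mention root conditions, $p^i$ is a diagram for $R_0$, and every extension of $p^i$ has the form $q^i$ with $q\le p$. So $G^i=\{p^i\mid p\in G\}$ is generic. Let $N^i$, $a^i_t$ and $A^i$ be the objects built from $G^i$. The map $a_t\mapsto a^i_t$ is definable by recursion in $\seq{N,\in,V,A}$. By Lemma \ref{repr}(1), $N^i$ is a subclass of $N$ definable in this structure.

\begin{lemma}\label{two}
$N^0$ and $N^1$ are grounds of $N$, and $N^0\cap N^1=V$.
\end{lemma}
\begin{proof}
In $N^0$, let $\bbQ$ be the poset of finite partial functions from $A^0_0$ to $R_0$, where a stronger condition has a larger domain and stronger values. Let $H\in N$ be the set of all $k\in\bbQ$ such that $k(a^0_t)\in c^1(t)$ whenever it is defined.

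We check that $H$ is generic over $N^0$. Suppose $p^0$ forces that $\dot\Delta$ is dense in $\bbQ$. The second coordinates of the root conditions of $p$ describe an element of $\bbQ$. So there are $q\le p^0$, a finite set $b$ of roots of $q$, and conditions $r_t\in R_0$ for $t\in b$, such that $q$ forces that the function $a^0_t\mapsto r_t$ extends this element and belongs to $\dot\Delta$. Give $q$ the second coordinates $r_t$ on $b$, and trivial ones elsewhere. The result extends $p$ and forces that $H$ meets $\dot\Delta$.

Each $A_{\le\alpha}$ is computed by recursion from $A^0_{\le\alpha}$ and $H$. Hence $N=N^0[H]$ by Lemma \ref{repr}(1). The argument for $N^1$ is the same.

Suppose $x\in(N^0\cap N^1)\setminus V$ has least rank. Then $x\subseteq V$. By Lemma \ref{subsets}, there is a finite $b$ such that $x$ belongs to both $V[\seq{c^0(t)\mid t\in b}]$ and $V[\seq{c^1(t)\mid t\in b}]$. These extensions are mutually generic, so $x\in V$ by Lemma \ref{solovay}, a contradiction.
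\end{proof}

It remains to eliminate the predicate $A$ from the definitions of these grounds. This is the purpose of the second half of (D5).

\begin{lemma}\label{defA}
The class $A$ is definable in $\seq{N,\in}$ with parameters.
\end{lemma}
\begin{proof}
We work in $N$, so $\gamma=0$. For a root $t$, let $O(t)$ be the set of nodes of level $1$ above $t$. It is infinite by density. Using the parameter $A_{\le1}$, define a function $\val^+$ on an arbitrary forest as follows. If there is exactly one root $t$ such that the set of children of $u$ can be mapped onto $O(t)$, let $\val^+(u)=\pi([t,1])$. Otherwise let $\val^+(u)=\{\val^+(w)\mid w\text{ is a child of }u\}$.

Let $\om^\la=\la>\rank(R)$. We claim that $\val^+(u)=\pi(\tau(u))$ for all marked $u$ in the forest $Q=A_\la$.

Suppose first that $\tau(u)=[t,1]$ for a root $t$. By (D5) and Lemma \ref{tags}(2), the function $w\mapsto w|1$ maps the children of $u$ onto $O(t)$. Let $f$ map them into $O(t')$, where $t'\ne t$. Take a piece $S\ni u$ such that $f$ is $S$-definable. A child $w$ of $u$ has tag $1^*$, and none of its proper restrictions is marked. So $S$ together with the restrictions of $w$ is a piece. By Lemma \ref{dcl}(1) this piece contains $f(w)$. Since $w|1\in O(t)$, we get $f(w)\in S$. Hence $f$ has finite range, and $\val^+(u)=\pi([t,1])$.

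Suppose next that $u$ has any other tag. Then either $u$ has no children, or by Lemma \ref{tags}(2) its children map onto every $O(t)$. So the second case of the definition applies. The term $\tau(u)$ has the same predecessors under $\lhd$ and $\lhd^+$, and the claim follows by induction.

Thus the set of values taken infinitely often by $\val^+$ on $Q$ is
\[
V_\la\cup\{\pi([t,i])\mid\ell(t)<\la,\ i\le3\}.
\]
The isomorphisms of Proposition \ref{unique} preserve $\val^+$, so every frame at $\la$ yields this same set. Its elements which lie outside $V$ and have no natural number as an element form $A_{<\la}$. Finally, $V$ is definable, because $V\subseteq K\subseteq N^0\cap N^1=V$ by Proposition \ref{lower} and Lemma \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
As just noted, $K=V$. So (1) and (3) follow from Proposition \ref{lower}, and (2) follows from Lemmas \ref{two} and \ref{defA}.
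\end{proof}

\begin{prop}\label{preserve}
Suppose $V\models\SVC$, and let $\alpha$ be an ordinal of $V$. In Theorems \ref{main1} and \ref{main2} we can arrange that $N_\alpha=V_\alpha$.
\end{prop}
\begin{proof}
By \cite[Proposition 5.4]{U3}, there are a model $U$ of $\ZFC$ and a generic extension $U[g]$ with $U\subseteq V\subseteq U[g]$. In $U[g]$, take a regular $\ka$ larger than the sizes of $V_\alpha$ and of the poset adding $g$. Let $R_0=\mathrm{Add}(\ka,1)^U$. Its finite powers are ${<}\ka$-closed in $U$. By Easton's lemma they add no subset of $V_\alpha$ to $U[g]$. Every condition belongs to a filter generic over $U[g]$, so by Lemma \ref{solovay} no condition forces over $V$ that a subset of $V_\alpha$ is added. Take $R=R_0\times R_0$. Lemma \ref{subsets} and induction on rank give $N_\alpha=V_\alpha$.
\end{proof}

\begin{note}
The model of Theorem \ref{main2} satisfies the first order sentence ``$\Phi$ holds of every set, and each poset preserves $K_\la$ for all sufficiently large $\la=\om^\la$''. By the proofs of Lemma \ref{invariant} and Proposition \ref{lower}, this sentence implies that no class is a proper symmetric ground. So the use of countable transitive models can be eliminated in the usual way, and we obtain relative consistency results.
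\end{note}

\begin{cor}
If $\ZF$ is consistent, then so is $\ZF+\neg\AC+{}$``there is no proper symmetric ground''. If $\ZF+\AD$ is consistent, then so is $\ZF+\AD+{}$``there is no proper symmetric ground''.
\end{cor}
\begin{proof}
For the second assertion, apply Proposition \ref{preserve} to $L(\mathbb R)$, which satisfies $\SVC$, with $\alpha=\om+\om$.
\end{proof}

\section{A model with no proper ground}
We now prove Theorem \ref{main3}. Let $\seq{s_n\mid n<\om}$ be generic over $L$ for the finite support iteration of Sacks forcing, and put $W^n=L[s_0,\dots,s_{n-1}]$. We use three known facts, which concern only the finite stages.
\begin{enumerate}[(i)]
\item If $x\in W^{n+1}\setminus W^n$ is a real, then $L[x]=W^{n+1}$ (see \cite{Mi,Gr,Ka}).
\item Every countable set of ordinals in $W^n$ is covered by a countable set in $L$ (see \cite{BL}).
\item If $x\in W^{n+1}\setminus W^n$ is a set of ordinals, then $x\cap b\notin W^n$ for some $b$ which is countable in $W^n$. This is the fusion argument in Sacks's minimality theorem, which recovers the Sacks real from countably many bits of $x$ (see \cite[Chapter 15]{J}).
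\end{enumerate}
By (ii), the set $b$ in (iii) can be taken countable in $L$. Then $x\cap b$ is coded by a real of $L[x]$ outside $W^n$. So (i) holds for all sets of ordinals.

Let $X=\bigcup_n(\calP(\om)\cap W^n)$ and $N=L(X)$.

\begin{lemma}\label{sacks}
Every set of ordinals in $N$ belongs to some $W^n$.
\end{lemma}
\begin{proof}
Such a set is definable in $L(X)$ from $X$ and parameters in some $W^n$. For a perfect tree $T$, the canonical homeomorphism from $[T]$ to $2^\om$ identifies Sacks forcing below $T$ with Sacks forcing. Apply this successively at the finitely many coordinates of a condition $p$ in the remaining iteration over $W^n$. It identifies the iteration below $p$ with the whole iteration, without changing the models $W^k$ or the set $X$. Hence every statement about $L(X)$ with parameters from $W^n\cup\{X\}$ is decided by the trivial condition, and the given set is in $W^n$.
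\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{sacks}, $X=\calP(\om)^N$, and no set of ordinals in $N$ codes $X$. So $\AC$ fails in $N$.

Let $W\subsetneq N$ be a model. If $W$ contained every $W^n$, then $X=\calP(\om)^W\in W$ and $W=N$. So there is a largest $n$ with $W^n\subseteq W$. By Lemma \ref{sacks} and (i) for sets of ordinals, $W$ and $W^n$ have the same sets of ordinals. Two models with the same sets of ordinals are equal if one of them satisfies $\AC$ (Vop\v enka--Balcar; see \cite[Theorem 13.28]{J}). Thus $W=W^n$ satisfies $\AC$. Since forcing preserves $\AC$, $W$ is not a ground of $N$.

On the other hand, a model of the form $L(X)$ between $L$ and a generic extension of $L$ is a ground of that extension \cite[Theorem B]{G}. So $L$ is a ground of a generic extension of $N$, that is, a symmetric ground of $N$.
\end{proof}

\section{Questions}
Our towers are built with finitely generated supports, and we have made no attempt to retain global fragments of choice.

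\begin{question}
Can a choiceless model with no proper symmetric ground satisfy Dependent Choice? Can it have a proper class of L\"owenheim--Skolem cardinals in the sense of \cite{U2}?
\end{question}

\begin{question}
Does Proposition \ref{preserve} hold without $\SVC$?
\end{question}
By Lemma \ref{subsets}, it would be enough to prove in $\ZF$ that for every $\alpha$ there is an atomless poset whose finite powers add no subset of $V_\alpha$.

\end{document}
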